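\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\ee}{\textup{e}}
\newcommand{\dd}{\textup{d}}
\newcommand{\ii}{\textup{i}}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Po}{\mathsf P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Matrix Baker--Akhiezer Function of Arbitrary Genus\\ for the Maxwell--Bloch Equations\\ and the Long-Time Limit of their Solutions}
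\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Kotlyarov constructed a matrix Baker--Akhiezer (BA) function and finite-gap solutions for the Maxwell--Bloch equations with a smooth broadening function. We extend the BA function to every integrable broadening function, to mixed states that vary along the medium, and to a class of input signals that contains all periodic and all finite-gap ones. The genus may be infinite. We then prove that the resulting solutions attract all others. For an arbitrary initial state of the medium, the solution converges as $t\to+\infty$, on every bounded interval of $x$, to a BA solution, which we identify explicitly. For periodic and finite-gap inputs this remains true under an arbitrary $L^1+L^2$ perturbation of the input. For these inputs we also show that the BA solutions are the only solutions with an almost periodic field. In the finite-gap case the limit is a quotient of theta functions whose phases are in general nonlinear in $x$. The proof rests on an averaging theorem for oscillatory Riemann--Hilbert problems with positive, merely measurable jump matrices.
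\end{abstract}

\noindent\emph{Key words:} Baker--Akhiezer function; Maxwell--Bloch equations; matrix Riemann--Hilbert problems; long-time asymptotics

\noindent\emph{Mathematics Subject Classification:} 35Q15; 35Q60; 35B40; 37K15; 47A68

\section{Introduction}

This paper deals with the Maxwell--Bloch (MB) system
\begin{gather}\label{MB}
\cE_t+\cE_x=\langle\rho\rangle,\qquad \rho_t+2\ii\la\rho=\cN\cE,\qquad \cN_t=-\tfrac12(\cE^*\rho+\cE\rho^*).
\end{gather}
The function $\cE(t,x)$ is the envelope of a light wave. The functions $\rho(t,x,\la)$ and $\cN(t,x,\la)$ are the polarization and the inversion of two-level atoms with detuning $\la\in\R$. A star denotes complex conjugation, and $\langle\rho\rangle=\int_\R\rho\, n\,\dd\la$. Our only assumptions on the broadening function are
\begin{gather*}
n(\la)\ge0,\qquad \int_\R n(\la)\,\dd\la=1 .
\end{gather*}
We use the Pauli matrices $\sigma_2$, $\sigma_3$ and
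\begin{gather*}
F=\begin{pmatrix}\cN&\rho\\ \rho^*&-\cN\end{pmatrix},\qquad
H=\frac12\begin{pmatrix}0&\cE\\-\cE^*&0\end{pmatrix}.
\end{gather*}
The operator norm $\|F\|=(\cN^2+|\rho|^2)^{1/2}$ does not depend on $t$. A state is pure if $\|F\|=1$ and mixed if $\|F\|<1$.

Integrability of \eqref{MB} goes back to Lamb \cite{Lamb} and to Ablowitz, Kaup and Newell \cite{AKN}. Gabitov, Zakharov and Mikhailov \cite{GZM} treated general initial states of the medium. For decaying signals, Kotlyarov \cite{K13} reduced the mixed problem to a matrix Riemann--Hilbert (RH) problem, and Biondini, Prinari and Zhang \cite{BPZ} studied well-posedness. Inverse scattering on a plane wave background was developed by Biondini, Gabitov, Kova\v ci\v c and Li \cite{BGKL}. Abeya, Biondini, Kova\v ci\v c and Prinari \cite{ABKP} considered a one-sided background and discussed the asymptotic state of the medium. Filipkovska \cite{Fil} solved the mixed problem with the input $A\ee^{\ii\omega t}$ in terms of an RH problem. The backgrounds in \cite{ABKP,BGKL,Fil} have genus zero. For the related equations with self-consistent sources, spectral conservation laws of the periodic problem were studied by Grinevich and Taimanov \cite{GT}.

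The closest earlier work is that of Kotlyarov \cite{K18}. For smooth $n>0$ he constructed a matrix Baker--Akhiezer (BA) function of any finite genus and obtained theta-functional solutions of \eqref{MB}. In these solutions the state is pure and all phases are linear in $t$ and $x$. He proposed them as a tool for the long-time analysis of mixed problems.

We work in the variables $\tau=t-x$ and $x$. The system becomes
\begin{gather}\label{MBtau}
\cE_x=\langle\rho\rangle,\qquad F_\tau=[U(\tau,x,\la),F],\qquad U(\tau,x,z):=-\ii z\sigma_3-H(\tau,x).
\end{gather}
Its Lax pair consists of the Ablowitz--Kaup--Newell--Segur (AKNS) equations
\begin{gather}\label{AKNS}
\Psi_\tau=U\Psi,\qquad \Psi_x=-\ii G\Psi,\qquad
G(\tau,x,z)=\frac14\int_\R\frac{F(\tau,x,\la)n(\la)}{\la-z}\,\dd\la,\quad z\notin\R .
\end{gather}
We prescribe the \emph{input} $q$ and the \emph{initial state} $F_0$:
\begin{gather}\label{data}
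\cE(\tau,0)=q(\tau),\qquad F(0,x,\la)=F_0(x,\la).
\end{gather}
Here $q\in L^1_{\rm loc}(\R)$, and $F_0$ is measurable, Hermitian and traceless, with $\|F_0\|\le1$. A \emph{solution} is a pair $(\cE,F)$, defined for $\tau\in\R$ and $x\ge0$, such that $\cE-q$ is continuous and \eqref{MBtau}, \eqref{data} hold in integrated form. It exists and is unique (Section~\ref{sec4}), and for $\tau\ge0$ it does not depend on the values of $q$ at negative times. The usual mixed problem with data at $t=0$ is covered by taking for $F_0$ the state on the line $t=x$.

Our goal is to construct a family of BA functions large enough to describe the long-time behavior of every solution with a given input, and to prove that it does so. Two extensions of \cite{K18} are needed. First, a periodic input has in general infinitely many gaps. Second, the atoms dephase. Even a medium that starts in the ground state tends weakly to a mixed state that depends on $x$, and so the limit lies outside the family of \cite{K18} (Section~\ref{sec10}). We handle both points by normalizing the BA function with the fundamental matrix of the input. This removes all the cuts and leaves an RH problem on the real line with a positive definite jump.

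\section{The Baker--Akhiezer function of a regular input and main results}\label{sec2}

Let $\Phi(\tau,z)$ solve $\Phi_\tau=U(\tau,0,z)\Phi$ with $\Phi(0,z)=I$. It is determined by $q$, is entire in $z$, and belongs to $SU(2)$ for real $z$. Put
\begin{gather}\label{Dtau}
\sigma(\tau,\la)=\Phi^{-1}(\tau,\la)\sigma_3\Phi(\tau,\la),\qquad
D_\tau(\la)=\frac1\tau\int_0^\tau\sigma(s,\la)\,\dd s .
\end{gather}

\begin{Def}\label{defreg}
The input $q$ is \emph{regular} if, as $\tau\to+\infty$, $D_\tau$ converges in the measure $n\,\dd\la$ to a limit $D$ that is nonzero almost everywhere on $\{n>0\}$. We then write
\begin{gather*}
\kappa=\|D\|\in(0,1],\qquad S_0=D/\kappa,\qquad S(\tau,\la)=\Phi(\tau,\la)S_0(\la)\Phi^{-1}(\tau,\la).
\end{gather*}
\end{Def}

The matrix $S_0$ is Hermitian with eigenvalues $\pm1$. It is the initial state for which an atom driven by $q$ has the largest mean inversion, and this mean equals $\kappa$. The values of $S_0$ on $\{n=0\}$ play no role, and one may take $S_0=\sigma_3$ there.

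A \emph{profile} is a measurable function $c(x,\la)$ with values in $[-1,1]$. We associate with it
\begin{gather}\label{gamma}
\gamma(x,\la)=\frac\pi2\,n(\la)\int_0^xc(x',\la)\,\dd x' .
\end{gather}
Subscripts $\pm$ on an analytic function denote its nontangential boundary values. The Smirnov class in the upper half-plane $\C_+$ consists of the quotients of bounded analytic functions by bounded outer functions.

\begin{Def}\label{defBA}
Let a regular input $q$ and a profile $c$ be given. We call a $2\times2$ matrix $\Psi(\tau,x,z)$ their \emph{Baker--Akhiezer function} if the following holds for all $\tau\in\R$ and $x\ge0$:
\begin{itemize}\itemsep=0pt
\item $\Psi$ is analytic in $z\in\C\setminus\R$, and $\det\Psi=1$;
\item $\Psi(\tau,x,z)=\sigma_2\Psi^*(\tau,x,z^*)\sigma_2$;
\item the entries of $Y:=\Psi(\tau,x,z)\Phi^{-1}(\tau,z)$ belong to the Smirnov class in $\C_+$;
\item $\Psi_-=\Psi_+\ee^{-\gamma(x,\la)S_0(\la)}$ for almost every $\la\in\R$;
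\item $Y(\tau,x,\ii y)\to I$ as $y\to+\infty$.
\end{itemize}
\end{Def}

\begin{thm}\label{T1}
The BA function exists and is unique. The formulas
\begin{gather}\label{BAsol}
\cE^c(\tau,x)=q(\tau)+\lim_{y\to+\infty}4y\,Y_{12}(\tau,x,\ii y),\qquad
F^c=c\,\Psi_+S_0\Psi_+^{-1}
\end{gather}
define a solution of the MB equations with input $q$ and with $\|F^c\|=|c|$. The matrix $\Psi$ satisfies the AKNS equations \eqref{AKNS} of this solution.
\end{thm}

We call \eqref{BAsol} a \emph{BA solution}. Two solutions $(\cE,F)$ and $(\tilde\cE,\tilde F)$ with inputs $q$ and $\tilde q$ are said to be \emph{asymptotic} if, for every $L>0$,
\begin{gather}
\max_{0\le x\le L}\big|(\cE(\tau,x)-q(\tau))-(\tilde\cE(\tau,x)-\tilde q(\tau))\big|\to0,\label{as1}\\
F(\tau,\cdot,\cdot)-\tilde F(\tau,\cdot,\cdot)\to0\quad\text{weak-$*$ in }L^\infty([0,L]\times\R,\ \dd x\,n\,\dd\la)\label{as2}
\end{gather}
as $\tau\to+\infty$. The next theorem is the main result. It requires neither smallness nor smoothness of the data.

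\begin{thm}\label{T2}
Let $q$ be regular and let $F_0$ be an arbitrary initial state. Let $W(x,z)$ solve the linear equation
\begin{gather}\label{W}
W_x=-\frac\ii4\left(\int_\R\frac{F_0(x,\la)n(\la)}{\la-z}\,\dd\la\right)W,\qquad W(0,z)=I,\qquad z\in\C_+,
\end{gather}
and let $v(\la)$ be a unit vector with $S_0v=-v$. Then
\begin{gather}\label{gammalim}
\gamma(x,\la)=-2\log|W_+(x,\la)v(\la)|
\end{gather}
has the form \eqref{gamma} for a profile $c$. The solution of \eqref{MBtau}, \eqref{data} is asymptotic to the BA solution $(\cE^c,F^c)$.
\end{thm}

We now single out two classes of inputs. An input $q\in L^1_{\rm loc}(\R)$ is called \emph{periodic} if $q(\tau+T)=\ee^{\ii\alpha}q(\tau)$ for some $T>0$ and $\alpha\in\R$. Its monodromy matrix and its discriminant are
\begin{gather*}
\cM(z)=\ee^{-\ii\alpha\sigma_3/2}\Phi(T,z),\qquad \Delta(z)=\tfrac12\tr\cM(z).
\end{gather*}

For finite-gap inputs we use the following facts from \cite[Theorems 2.2--2.5 and Sections 5, 6]{K18}, taken at $x=0$, where $n$ does not enter. Let $E_0,\dots,E_N\in\C_+$ have distinct real parts, and orient the segments $\Sigma_j=(E_j,E_j^*)$ downwards. Let $w(z)\sim z^{N+1}$ be the branch of $\big(\prod_j(z-E_j)(z-E_j^*)\big)^{1/2}$ with these cuts.
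\begin{itemize}\itemsep=0pt
\item There is a function $f(z)=f^*(z^*)=z+f_0+O(1/z)$, analytic off the cuts, such that $wf'$ is a polynomial. On $\Sigma_j$ the sum $f_++f_-$ is a real constant $C_j^f$, and $C^f_0=0$.
\item For $\theta\in\R^N$ and $\theta_0=0$ there is a matrix $M(z;\theta)=I+m(\theta)/z+O(z^{-2})$, analytic off the cuts, with
\begin{gather}\label{Mjump}
M_-=M_+\begin{pmatrix}0&\ii\ee^{-\ii\theta_j}\\ \ii\ee^{\ii\theta_j}&0\end{pmatrix}\quad\text{on }\Sigma_j .
\end{gather}
It is bounded apart from singularities of order $1/4$ at the endpoints, has determinant one, and is unitary for real $z$. It is expressed through theta functions, and it is continuous in $(z,\theta)$ and $2\pi$-periodic in each $\theta_j$.
\item With the Riemann theta function $\Theta$, the constant $E_\Theta$ and the vectors $\mathbf A(\infty)$ and $\mathbf d=\mathbf A(\mathcal D)+\mathbf K$ of \cite{K18},
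\begin{gather*}
\mathsf E(\theta):=-4\ii m_{12}(\theta)=E_\Theta\,\frac{\Theta(-\mathbf A(\infty)+\mathbf d-\theta/2\pi)}{\Theta(\mathbf A(\infty)+\mathbf d-\theta/2\pi)} .
\end{gather*}
\item For $\phi\in\R^N$ the input $q(\tau)=\ee^{2\ii\tau f_0}\mathsf E(\phi+\tau\mathbf C^f)$ has the fundamental matrix
\begin{gather}\label{Phifg}
\Phi(\tau,z)=\ee^{\ii\tau f_0\sigma_3}M(z;\phi+\tau\mathbf C^f)\,\ee^{-\ii\tau f(z)\sigma_3}M^{-1}(z;\phi).
\end{gather}
\end{itemize}
We call these inputs \emph{finite-gap}. A constant phase factor in $q$ is omitted, since a diagonal conjugation removes it.

Put $\chi(\la)=\sgn f'(\la)$. Given a profile, define $\mathbf C(x)=(C_1,\dots,C_N)$ and $g_0(x)$ by
\begin{gather}
\sum_{j=1}^NC_j\int_{\Sigma_j}\frac{\zeta^k\,\dd\zeta}{w_+(\zeta)}=-\ii\int_\R\frac{\la^k\chi(\la)\gamma(x,\la)}{w(\la)}\,\dd\la,\qquad k=0,\dots,N-1,\label{Cj}\\
g_0=-\frac1{2\pi\ii}\sum_{j=1}^NC_j\int_{\Sigma_j}\frac{\zeta^N\,\dd\zeta}{w_+(\zeta)}-\frac1{2\pi}\int_\R\frac{\la^N\chi(\la)\gamma(x,\la)}{w(\la)}\,\dd\la .\label{g0}
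\end{gather}
Up to a constant factor, the matrix of \eqref{Cj} is the matrix of $a$-periods of a basis of holomorphic differentials, so it is invertible. The integrals over $\Sigma_j$ are purely imaginary, so $\mathbf C$ and $g_0$ are real.

\begin{thm}\label{T3}
Periodic and finite-gap inputs are regular.

{\rm(a)} For a periodic input,
\begin{gather}\label{S0per}
S_0=\sgn(\Delta')\,\frac{\cM-\cM^{-1}}{2\ii\sqrt{1-\Delta^2}} .
\end{gather}
In every BA solution the shift $\tau\mapsto\tau+T$ multiplies $\cE^c$ and $\rho^c$ by $\ee^{\ii\alpha}$ and preserves $\cN^c$. The discriminant of $\cE^c(\cdot,x)$ equals $\Delta$ for all $x$.

{\rm(b)} For a finite-gap input, $S_0=\chi M(\la;\phi)\sigma_3M^{-1}(\la;\phi)$. The BA solutions are
\begin{gather}\label{fgsol}
\cE^c=\ee^{2\ii\beta}\mathsf E(\vartheta),\qquad
F^c=c\chi\,\ee^{\ii\beta\sigma_3}M(\la;\vartheta)\sigma_3M^{-1}(\la;\vartheta)\ee^{-\ii\beta\sigma_3},
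\end{gather}
where $\beta=\tau f_0+g_0(x)$ and $\vartheta=\phi+\tau\mathbf C^f+\mathbf C(x)$.
\end{thm}

The solutions of \cite{K18} are the case $c=\chi$ of \eqref{fgsol}. In that case $\chi\gamma=\pi xn/2$, and the BA function of \cite{K18} equals $\Psi(\tau,x,z)M(z;\phi)$.

\begin{thm}\label{T4}
Let $q$ be periodic or finite-gap, and let $\tilde q-q\in L^1(0,\infty)+L^2(0,\infty)$. Then $\tilde q$ is regular, and every solution with input $\tilde q$ is asymptotic to a BA solution with input $q$. The profile of this BA solution is the one given by Theorem~{\rm\ref{T2}} for the input $\tilde q$.
\end{thm}

\begin{thm}\label{T5}
Let $q$ be periodic or finite-gap. A solution with input $q$ is a BA solution if and only if $\cE(\cdot,x)-q$ is almost periodic on $\R$, in the sense of Bohr, for every $x$.
\end{thm}

In Theorem~\ref{T5} nothing is assumed about the behavior of $F$. Throughout, we identify states that agree almost everywhere with respect to $\dd x\,n\,\dd\la$.

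Section~\ref{sec3} collects estimates for factorization on the real line, and Section~\ref{sec4} attaches an RH problem to an arbitrary solution. Theorems~\ref{T1}--\ref{T5} are proved, in this order, in Sections~\ref{sec5}--\ref{sec9}. Section~\ref{sec10} treats the attenuator and the amplifier and lists what remains open.

\section{Factorization on the real line}\label{sec3}

We write $\Po[u](z)$ for the Poisson integral of $u$ in $\C_+$, and $\mathcal Cu(z)=\frac1{2\pi\ii}\int_\R\frac{u(\la)}{\la-z}\dd\la$. The orthogonal projection of $L^2(\R)$ onto the Hardy space $H^2$ of $\C_+$ is $\Pi_+$, and $\Pi_-=1-\Pi_+$. These operators act on matrices entrywise. A dagger denotes the Hermitian adjoint.

Two classical facts are used. A function $u$ of the Smirnov class satisfies $\log|u|\le\Po[\log|u_+|]$ \cite[Chapter II]{Gar}. A bounded positive definite matrix function on $\R$, whose determinant has a logarithm integrable against $\dd\la/(1+\la^2)$, equals $A_+^\dag A_+$ with $A$ bounded and analytic in $\C_+$ and $\det A$ outer \cite{WM}.

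Let $\cJ$ be the set of measurable positive definite $2\times2$ matrix functions $J$ on $\R$ with $\det J=1$ and $\log\|J\|\in L^1(\R)$. For $J,\tilde J\in\cJ$ put
\begin{gather*}
\delta(J,\tilde J)=\log\big\|\tilde J^{-1/2}J\tilde J^{-1/2}\big\|,\qquad d(J,\tilde J)=\int_\R\delta(J,\tilde J)\,\dd\la .
\end{gather*}
At each $\la$, $\delta$ is the least number with $\ee^{-\delta}\tilde J\le J\le\ee^\delta\tilde J$. It is therefore unchanged by a simultaneous congruence, and $\delta\le\log\|J\|+\log\|\tilde J\|$. A \emph{factor} of $J$ is a matrix $Y$ with entries in the Smirnov class such that
\begin{gather}\label{factor}
\det Y=1,\qquad Y_+^\dag Y_+=J\ \text{ a.e.},\qquad Y(\ii y)\to I\quad(y\to+\infty).
\end{gather}
The entries of $Y^{-1}$ are those of $Y$ up to order and sign. Continuity of spectral factorization has been studied in other norms (see \cite{ESS}). We need the following version.

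\begin{lem}\label{L1}
Every $J\in\cJ$ has exactly one factor $Y[J]$. If $Z=Y[J]\,Y[\tilde J]^{-1}$, $d=d(J,\tilde J)$ and $y=\Im z>0$, then
\begin{gather}\label{Zest}
\|Z(z)\|\le\ee^{d/(2\pi y)},\qquad\text{and}\qquad \|Z(z)-I\|\le\ee^{4d/y}-1\quad\text{if }y\ge d .
\end{gather}
\end{lem}

\begin{proof}
Let $Y$ and $\tilde Y$ satisfy all the conditions for factors of $J$ and $\tilde J$, except possibly the normalization at infinity. Put $Z=Y\tilde Y^{-1}$. Its entries are in the Smirnov class, and $\|Z_+\|^2=\ee^\delta$. Hence $\log\|Z\|\le\frac12\Po[\delta]\le d/(2\pi y)$. The same bound holds for $Z^{-1}$, because $\det Z=1$.

Fix $z_0$ with $y=\Im z_0\ge d$ and a unit vector $u$. In the disc $|z-z_0|<y/2$ the function $u^\dag Z(z)Z^{-1}(z_0)u$ is bounded by $\ee^\epsilon$, where $\epsilon=3d/(2\pi y)$, and it equals $1$ at the center. By the Schwarz--Pick lemma its derivative at $z_0$ is at most $4y^{-1}\sinh\epsilon$ in modulus. The norm of a matrix is at most twice its numerical radius, and $\sinh\epsilon\le d/(2y)$ for $y\ge d$. Thus
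\begin{gather}\label{Zder}
\|Z'Z^{-1}\|\le4d/y^2,\qquad y\ge d .
\end{gather}
It follows that $Z$ has a limit at infinity along vertical rays, and that the limit is the same for all rays. It has determinant one and norm at most one, so it belongs to $SU(2)$. If $Y$ and $\tilde Y$ are normalized, the limit is $I$, and integration of \eqref{Zder} gives the second bound in \eqref{Zest}. The case $d=0$ gives uniqueness.

For existence, write $J/\|J\|=A_+^\dag A_+$ and multiply $A$ by the scalar outer function with boundary modulus $\|J\|^{1/2}$. The determinant of the product is outer and has boundary modulus one. It is therefore constant, and we may take it to be $1$. By the argument above with $\tilde Y=I$, the product tends to an element of $SU(2)$. Multiplying on the left by the inverse of this element gives a factor.
\end{proof}

\begin{lem}\label{L2}
Let $J\in\cJ$ satisfy $\|J\|\le k$, and put $Y=Y[J]$, $X=Y^{-1}$. Then $\xi:=X_+-I$ belongs to $H^2$, and
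\begin{gather}
\cT_J\xi=-\Pi_+(J-I),\qquad\text{where}\quad \cT_J:=\Pi_+J|_{H^2},\quad k^{-1}\le\cT_J\le k,\label{Toep}\\
X=I-\mathcal C\big((J-I)X_+\big).\label{Xint}
\end{gather}
\end{lem}

\begin{proof}
The matrix $Y$ is bounded in $\C_+$, and $J-I\in L^1\cap L^\infty$. By \eqref{Zest},
\begin{gather*}
\Po\big[\tr(Y_+-I)^\dag(Y_+-I)\big](\ii y)=\Po[\tr J-2](\ii y)+2\Re\tr(I-Y(\ii y))=O(1/y).
\end{gather*}
Multiply by $y$ and let $y\to\infty$. Monotone convergence gives $Y_+-I\in L^2$. Hence $Y_+-I$ and $\xi$ belong to $H^2$. Now
\begin{gather*}
(J-I)X_++\xi=JX_+-I=(Y_+-I)^\dag ,
\end{gather*}
and $\Pi_+$ annihilates the right-hand side. This gives \eqref{Toep} and \eqref{Xint}.
\end{proof}

\begin{lem}\label{L3}
{\rm(a)} For every $J\in\cJ$ the limit $Q[J]=\lim_{y\to+\infty}4y\,(Y[J](\ii y)-I)$ exists, and
\begin{gather}\label{QLip}
\|Q[J]-Q[\tilde J]\|\le16\,d(J,\tilde J).
\end{gather}
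If $J$ is bounded, then
\begin{gather}\label{Qint}
Q[J]=\frac2\pi\int_\R(J-I)X_+\,\dd\la .
\end{gather}

{\rm(b)} If $A\in L^1(\R)$ is Hermitian and traceless, then $Y[\ee^{hA}](z)=I+h\,\mathcal CA(z)+o(h)$ as $h\to0$, for each $z\in\C_+$.
\end{lem}

\begin{proof}
(a) For bounded $J$, the existence of the limit and \eqref{Qint} follow from \eqref{Xint}. For any $J$, $\tilde J$, the bound \eqref{Zest} gives
\begin{gather*}
\limsup_{y\to+\infty}4y\,\|Y[J](\ii y)-Y[\tilde J](\ii y)\|\le16\,d(J,\tilde J).
\end{gather*}
Replacing $J$ by $I$ on the set where $\|J\|>k$ produces bounded functions $J_k$ with $d(J,J_k)\to0$. So the limit exists in general, and \eqref{QLip} holds.

(b) If $A$ is bounded, \eqref{Toep} gives $\|\xi\|_{L^2}=O(h)$, and \eqref{Xint} gives the claim with an error $O(h^2)$. In general let $A_k$ be $A$ cut off to the set where $\|A\|\le k$. Then $d(\ee^{hA},\ee^{hA_k})=|h|\,\|A-A_k\|_{L^1}$. Apply \eqref{Zest} and let $k\to\infty$.
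\end{proof}

\section{RH problem for an arbitrary solution}\label{sec4}

We first check that \eqref{MBtau}, \eqref{data} has a unique solution. For a continuous function $u(\tau,x)$, let $F[u]$ solve the second equation in \eqref{MBtau} with the field $q+u$ and the initial value $F_0$. It is a unitary conjugate of $F_0$. Thus $\|F[u]\|\le1$, and Duhamel's formula gives
\begin{gather*}
\|F[u]-F[\tilde u]\|\le\left|\int_0^\tau|u-\tilde u|(s,x)\,\dd s\right| .
\end{gather*}
On $C([-\tau_0,\tau_0]\times[0,L])$, the $k$-th iterate of the map $u\mapsto\int_0^x\langle F[u]_{12}\rangle\dd x'$ therefore has Lipschitz constant at most $(\tau_0L)^k/(k!)^2$. The map has a unique fixed point, which is $\cE-q$.

Given a solution, define $\Phi^x(\tau,z)$ and $Y(\tau,x,z)$ by
\begin{gather}\label{Ydef}
\partial_\tau\Phi^x=U(\tau,x,z)\Phi^x,\quad\Phi^x(0,z)=I;\qquad Y_x=-\ii GY,\quad Y(\tau,0,z)=I .
\end{gather}
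Thus $\Phi^0=\Phi$, and $Y(0,x,z)$ is the matrix $W$ of \eqref{W}. The next lemma is a form of the dressing construction of Zakharov and Shabat \cite{ZS}. For smooth solutions of the MB equations, compare \cite{Fil,K13}.

\begin{lem}\label{L4}
The matrix $J(x)=W_+^\dag(x,\cdot)W_+(x,\cdot)$ belongs to $\cJ$, and for all $x,x'\ge0$
\begin{gather}\label{JLip}
\delta(J(x),J(x'))\le\tfrac\pi2\,n(\la)|x-x'|\quad\text{a.e.}
\end{gather}
With $J_\tau(x)=\Phi(\tau,\cdot)J(x)\Phi^{-1}(\tau,\cdot)$ we have
\begin{gather}
Y(\tau,x,z)\Phi(\tau,z)=\Phi^x(\tau,z)W(x,z),\label{square}\\
Y(\tau,x,\cdot)=Y[J_\tau(x)],\qquad \cE(\tau,x)=q(\tau)+Q[J_\tau(x)]_{12}.\label{lin}
\end{gather}
\end{lem}

\begin{proof}
Put $V=-\ii G$. The first equation in \eqref{MBtau} says that $U_x=-\frac14\langle[\sigma_3,F]\rangle$. The second one and the identity $U(\la)=U(z)-\ii(\la-z)\sigma_3$ give $V_\tau=[U,V]+U_x$. Hence
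\begin{gather*}
\partial_\tau\big((\Phi^x)^{-1}V\Phi^x\big)=(\Phi^x)^{-1}U_x\Phi^x .
\end{gather*}
The matrix $\Phi^x$ is locally Lipschitz in $x$. By Duhamel's formula, for almost every $x$ the integral of the right-hand side over $[0,\tau]$ equals $(\Phi^x)^{-1}\partial_x\Phi^x$. So $\partial_x\Phi^x=V(\tau)\Phi^x-\Phi^xV(0)$. The two sides of \eqref{square} thus solve the same equation in $x$, and they agree at $x=0$.

Next, $V+V^\dag=\frac\pi2\Po[nF]$ in $\C_+$, and $\|F\|\le1$. Therefore
\begin{gather}\label{Ybound}
\|Y(\tau,x,z)Y^{-1}(\tau,x',z)\|\le\exp\big(\tfrac\pi4|x-x'|\,\Po[n](z)\big).
\end{gather}
The right-hand side is the modulus of an outer function. Taking $x'=0$, we see that the entries of $Y$ are in the Smirnov class. Also $\det Y=1$, because $\tr G=0$. The boundary values of \eqref{Ybound} at $\tau=0$ give \eqref{JLip}, and hence $J(x)\in\cJ$.

Since $\Phi$ and $\Phi^x$ are unitary on $\R$, \eqref{square} gives $Y_+^\dag Y_+=J_\tau(x)$. Finally, $4y\,V(\ii y)$ is bounded and tends to $\langle F\rangle$. Hence $4y\,(Y(\ii y)-I)\to\int_0^x\langle F\rangle\dd x'$, and \eqref{lin} follows.
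\end{proof}

\begin{lem}\label{L5}
Let $J_\tau(x)$ and $\tilde J_\tau(x)$ be attached to two solutions, whose inputs may differ. Suppose that for every $x\ge0$ and $z\in\C_+$
\begin{gather*}
Y[J_\tau(x)](z)-Y[\tilde J_\tau(x)](z)\to0,\qquad Q[J_\tau(x)]-Q[\tilde J_\tau(x)]\to0\qquad(\tau\to+\infty).
\end{gather*}
Then the two solutions are asymptotic.
\end{lem}

\begin{proof}
The functions $\cE-q$ and $\tilde\cE-\tilde q$ have Lipschitz constant $1$ in $x$. So \eqref{lin} gives \eqref{as1}.

Fix $z\in\C_+$. On $[0,L]$ the matrices $G$, $\tilde G$, $Y^{\pm1}$ and $\tilde Y^{\pm1}$ are bounded uniformly in $\tau$. By \eqref{Ydef},
\begin{gather*}
K(x):=\int_0^x(G-\tilde G)\tilde Y\,\dd x'=\ii(Y-\tilde Y)-\int_0^xG(Y-\tilde Y)\,\dd x'\to0 .
\end{gather*}
Integration by parts gives $\int_0^x(G-\tilde G)\dd x'=K\tilde Y^{-1}-\int_0^xK\,\partial_{x'}\tilde Y^{-1}\dd x'\to0$. Taking adjoints gives the same for $\Im z<0$. The functions $\mathbf 1_{[0,x]}(x')/(\la-z)$ with $x\le L$ and $z\notin\R$ span a dense subspace of $L^1([0,L]\times\R,\dd x'\,n\,\dd\la)$. Since $F-\tilde F$ is bounded, \eqref{as2} follows.
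\end{proof}

\section{Proof of Theorem \ref{T1} and AKNS equations for $\Psi$}\label{sec5}

\begin{proof}[Uniqueness]
The matrix $\Phi$ has the symmetry required of $\Psi$, so $Y$ has it too. Together with $\det Y=1$ this gives $Y_-=(Y_+^\dag)^{-1}$. The jump condition is then equivalent to $Y_+^\dag Y_+=\ee^{\gamma S}$. Definition~\ref{defBA} therefore says exactly that
\begin{gather}\label{YBA}
Y(\tau,x,\cdot)=Y\big[\ee^{\gamma(x,\cdot)S(\tau,\cdot)}\big]\quad\text{in }\C_+,
\end{gather}
and that $Y$ is extended to the lower half-plane by symmetry. Uniqueness follows from Lemma~\ref{L1}.
\end{proof}

\begin{proof}[Existence]
Define $\Psi=Y\Phi$ by \eqref{YBA}. We must show that it comes from a solution. Put $W(x,\cdot)=Y[\ee^{\gamma(x,\cdot)S_0}]$. Then $W_+=\mathcal U\ee^{\gamma S_0/2}$ with $\mathcal U(x,\la)$ unitary. The matrix
\begin{gather*}
\hat S:=W_+S_0W_+^{-1}=\mathcal US_0\mathcal U^{-1}
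\end{gather*}
is Hermitian with eigenvalues $\pm1$. By \eqref{Zest}, $W$ is locally Lipschitz in $x$ for each $z$. In particular $W_+$ is measurable in $(x,\la)$, and $F_0:=c\hat S$ is an initial state.

We claim that $W$ solves \eqref{W}. At almost every $x$ the map $x\mapsto\gamma(x,\cdot)\in L^1(\R)$ is differentiable with derivative $\frac\pi2nc$. Fix such an $x$. By \eqref{factor}, $W(x+h,\cdot)W^{-1}(x,\cdot)$ is the factor of
\begin{gather*}
(W_+^\dag(x))^{-1}\ee^{\gamma(x+h)S_0}W_+^{-1}(x)=\exp\big((\gamma(x+h)-\gamma(x))\hat S(x)\big).
\end{gather*}
The distance $d$ from this matrix to $\exp(h\frac\pi2nF_0)$ is $o(h)$. Lemmas~\ref{L1} and~\ref{L3}(b) give $W_xW^{-1}=\mathcal C(\frac\pi2nF_0)$, which is \eqref{W}.

Let $(\cE,F)$ be the solution with the data $q$ and $F_0$. For this solution $J(x)=\ee^{\gamma S_0}$ and $J_\tau(x)=\ee^{\gamma S}$. By \eqref{lin}, its matrix $Y$ coincides with \eqref{YBA}, and $\cE=\cE^c$. By \eqref{square}, $\Psi=Y\Phi=\Phi^xW$. The first expression gives the $x$-equation in \eqref{AKNS}, and the second gives the $\tau$-equation. Both extend to $\Im z<0$ by symmetry. Finally,
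\begin{gather*}
F=\Phi^xF_0(\Phi^x)^{-1}=c\,\Psi_+S_0\Psi_+^{-1},\qquad \|F\|=|c| .\qedhere
\end{gather*}
\end{proof}

\section{Averaging of the RH problem and proof of Theorem \ref{T2}}\label{sec6}

In this section $q$ is regular, and all limits are taken as $\tau\to+\infty$. For a matrix function $A(\la)$ we write $A_\tau=\Phi(\tau,\cdot)A\,\Phi^{-1}(\tau,\cdot)$. The symbol $D_\tau$ keeps the meaning \eqref{Dtau}.

Let $J\in\cJ$ be equal to $I$ on $\{n=0\}$. With the projections $S^\pm=\frac12(I\pm S_0)$, put
\begin{gather}\label{Jnat}
\gamma=-\log(v^\dag Jv),\qquad J^\natural=\ee^{\gamma S_0},\qquad R=\ee^\gamma S^-JS^+ .
\end{gather}
Since $|\gamma|\le\log\|J\|$, we have $J^\natural\in\cJ$. A computation in an eigenbasis of $S_0$, using $\det J=1$, gives
\begin{gather}\label{tri}
J=(I+R)^\dag J^\natural(I+R),\qquad R^2=0,\qquad \ee^{-\ii hD}R\,\ee^{\ii hD}=\ee^{2\ii h\kappa}R .
\end{gather}
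This is the triangular factorization of the Deift--Zhou method \cite{DZ}. As in the real-variable versions of that method due to Varzugin \cite{Var} and Do \cite{Do}, we remove the triangular factors by Hardy space estimates. Here, however, $J$ is only measurable and no phase function is available.

\begin{prop}\label{P}
We have $Q[J_\tau]-Q[J^\natural_\tau]\to0$, and $Y[J_\tau](z)-Y[J^\natural_\tau](z)\to0$ for every $z\in\C_+$.
\end{prop}

\begin{proof}
\emph{Step 1: truncation.} Let
\begin{gather*}
\Omega=\{\la:\ |\la|\le k,\ n(\la)>0,\ \|J(\la)\|\le k,\ \kappa(\la)\ge1/k\}.
\end{gather*}
If $J$ is replaced by $I$ outside $\Omega$, the same replacement occurs in $J^\natural$. Both $J_\tau$ and $J_\tau^\natural$ then move by a distance $d$ of at most $\int_{\R\setminus\Omega}\log\|J\|\dd\la$. This bound is independent of $\tau$ and tends to zero as $k\to\infty$. By \eqref{Zest} and \eqref{QLip}, we may fix $k$ and assume that $J=I$ outside $\Omega$. Then $R$ and $J^\natural-I$ are bounded and vanish outside $\Omega$.

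\emph{Step 2: the matrix $\Phi$ on the scale $1/\tau$.} We show that for $h\in\R$ and $1\le r<\infty$
\begin{gather}\label{local}
\Phi^{-1}(\tau,\la)\Phi(\tau,\la+h/\tau)\to\ee^{-\ii hD(\la)}\quad\text{in }L^r(\Omega).
\end{gather}
A local limit of this kind was used for Jacobi matrices by Avila, Last and Simon \cite{ALS}.

Put $\mu=h/\tau$ and $B(s)=\Phi^{-1}(s,\la)\Phi(s,\la+\mu)$, so that $B'=-\ii\mu\sigma B$. With $b(s)=s(D_s-D)$ we have $b'=\sigma-D$, and hence
\begin{gather*}
\big(\ee^{\ii\mu sD}B\big)'=-\ii\mu\,\ee^{\ii\mu sD}\,b'\,B .
\end{gather*}
Integrate by parts over $[0,\tau]$. Since $B$ is unitary, $\|\sigma\|=1$ and $\|D\|\le1$, we get
\begin{gather*}
\|B(\tau)-\ee^{-\ii hD}\|\le|h|\,\|D_\tau-D\|+2h^2\int_0^1u\,\|D_{u\tau}-D\|\,\dd u .
\end{gather*}
The set $\Omega$ is bounded and $n>0$ on it. So the bounded functions $D_\tau-D$ tend to zero in Lebesgue measure on $\Omega$, and hence in $L^r(\Omega)$. This proves \eqref{local}.

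Translation is continuous in $L^r(\R)$. Therefore \eqref{local} implies that
\begin{gather*}
A_\tau(\cdot+h/\tau)-\big(\ee^{-\ii hD}A\,\ee^{\ii hD}\big)_\tau\to0\quad\text{in }L^r(\R)
\end{gather*}
for every bounded $A$ that vanishes outside $\Omega$. In particular,
\begin{gather}\label{shift}
J^\natural_\tau(\cdot+h/\tau)-J^\natural_\tau\to0,\qquad R_\tau(\cdot+h/\tau)-\ee^{2\ii h\kappa}R_\tau\to0\qquad\text{in }L^2\text{ and in }L^4 .
\end{gather}

\emph{Step 3: slow families.} Call a family of matrix functions $u=u(\tau,\cdot)$ \emph{slow} if it is bounded in $L^2\cap L^4$ and $\|u(\cdot+h/\tau)-u\|_{L^2}\to0$ for each $h$. By \eqref{shift}, the family $J_\tau^\natural-I$ is slow. By \eqref{shift} and H\"older's inequality, multiplication by $J^\natural_\tau$ preserves slow families. So does $\Pi_+$, which commutes with translations and is bounded on $L^2$ and $L^4$.

For the rest of the proof let $Y^\natural$ denote the boundary value of $Y[J^\natural_\tau]$, and put $X^\natural=(Y^\natural)^{-1}=I+\xi^\natural$. Define $X=I+\xi$ in the same way from $J_\tau$. By \eqref{Toep},
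\begin{gather*}
\xi^\natural=-\frac1k\sum_{l\ge0}\Big(1-\frac1k\cT_{J^\natural_\tau}\Big)^l\,\Pi_+(J^\natural_\tau-I),\qquad \Big\|1-\frac1k\cT_{J^\natural_\tau}\Big\|\le1-k^{-2}.
\end{gather*}
The partial sums are slow. Thus $\xi^\natural$ is a limit of slow families in $L^2$, uniformly in $\tau$. The same holds for $Y^\natural-I$, which has the same entries up to order and sign.

\emph{Step 4: fast families.} Call a family $g$, bounded in $L^2$, \emph{fast} if $\|\Pi_-g\|_{L^2}\to0$ and $g\to0$ weakly in $L^2$. Sums and uniform $L^2$ limits of fast families are fast.

Let $g$ be one of $R_\tau$, $R_\tau u$ and $uR_\tau$, where $u$ is slow. By \eqref{shift} and H\"older's inequality,
\begin{gather*}
\|g(\cdot+h/\tau)-\ee^{2\ii h\kappa}g\|_{L^2}\to0\quad\text{for each }h .
\end{gather*}
Choose a Schwartz function $\varphi$ such that $\hat\varphi(\omega)=\int\varphi(h)\ee^{\ii h\omega}\dd h$ equals $1$ on $[2/k,2]$ and vanishes outside $[1/k,3]$. Then $\hat\varphi(2\kappa)=1$ on $\Omega$. Dominated convergence in $h$ gives
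\begin{gather*}
\Big\|\int_\R\varphi(h)\,g(\cdot+h/\tau)\,\dd h-g\Big\|_{L^2}\to0 .
\end{gather*}
The integral is bounded in $L^2$ and contains only the harmonics $\ee^{\ii\omega\la}$ with $\tau/k\le\omega\le3\tau$. It therefore belongs to $H^2$ and tends weakly to zero. So $g$ is fast. Together with Step~3 this shows that
\begin{gather}\label{fast}
R_\tau X^\natural\quad\text{and}\quad Y^\natural R_\tau\quad\text{are fast.}
\end{gather}

\emph{Step 5: comparison.} From \eqref{tri} and $J^\natural_\tau X^\natural=(Y^\natural)^\dag$ we obtain
\begin{gather}\label{alg}
J_\tau(I-R_\tau)X^\natural=(Y^\natural)^\dag+(Y^\natural R_\tau)^\dag .
\end{gather}
Put $\xi^a=\xi^\natural-\Pi_+(R_\tau X^\natural)\in H^2$. Then $I+\xi^a=(I-R_\tau)X^\natural+\Pi_-(R_\tau X^\natural)$. By \eqref{Toep} and \eqref{alg},
\begin{gather*}
\cT_{J_\tau}(\xi^a-\xi)=\Pi_+\big(J_\tau(I+\xi^a)-I\big)=\big(\Pi_-(Y^\natural R_\tau)\big)^\dag+\Pi_+J_\tau\Pi_-(R_\tau X^\natural).
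\end{gather*}
By \eqref{fast}, the right-hand side tends to zero in $L^2$. Since $\cT_{J_\tau}\ge1/k$, it follows that
\begin{gather}\label{Xapprox}
\|X-(I-R_\tau)X^\natural\|_{L^2}\to0 .
\end{gather}
In particular $\xi-\xi^\natural\to0$ weakly in $H^2$, and hence at each point of $\C_+$. This proves the assertion about $Y$. Finally, \eqref{Qint}, \eqref{alg} and \eqref{Xapprox} give
\begin{gather*}
Q[J_\tau]-Q[J_\tau^\natural]=\frac2\pi\int_\Omega\big((Y^\natural R_\tau)^\dag+R_\tau X^\natural\big)\dd\la+o(1).
\end{gather*}
The integral tends to zero by \eqref{fast}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $J=J(x)$ from Lemma~\ref{L4}. By \eqref{JLip} with $x'=0$, it equals $I$ almost everywhere on $\{n=0\}$. The function $\gamma$ in \eqref{Jnat} is then \eqref{gammalim}. It vanishes at $x=0$, and \eqref{JLip} gives
\begin{gather*}
|\gamma(x,\la)-\gamma(x',\la)|\le\tfrac\pi2\,n(\la)|x-x'|\quad\text{a.e.}
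\end{gather*}
Restrict $\gamma$ to rational $x$ and extend it by continuity. This changes each $\gamma(x,\cdot)$ only on a null set and makes $\gamma$ Lipschitz in $x$ for almost every $\la$. So \eqref{gamma} holds with $c=2\gamma_x/(\pi n)\in[-1,1]$ on $\{n>0\}$.

By Section~\ref{sec5}, the jump matrix of the BA solution with this profile is $\ee^{\gamma S}=J^\natural_\tau$. Proposition~\ref{P} and Lemma~\ref{L5} complete the proof.
\end{proof}

\section{Periodic and finite-gap solutions to the MB equations}\label{sec7}

This section contains the proof of Theorem~\ref{T3}. We first record a property shared by the two classes of inputs.

\begin{lem}\label{L6}
Let $q$ be periodic or finite-gap. Every real point outside a closed discrete set is the center of a complex disc in which
\begin{gather}\label{Floq}
\Phi(\tau,z)=P(\tau,z)\,\ee^{-\ii\tau p(z)\sigma_3}P^{-1}(0,z).
\end{gather}
Here $p$ and $P$ are analytic in $z$, $\det P=1$, and $P$ is bounded uniformly in $\tau$ and $z$. For real $z$ the matrix $P$ is unitary, $p$ is real, and $p'>0$.
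\end{lem}

\begin{proof}
It suffices to obtain $p'\ne0$, because $(p,P)$ may be replaced by $(-p,\ii P\sigma_2)$. For a finite-gap input, use \eqref{Phifg} with $p=f$, and exclude the points $\Re E_j$ and the zeros of $f'$.

For a periodic input we have
\begin{gather}\label{per}
\Phi(\tau+T,z)=\ee^{\ii\alpha\sigma_3/2}\Phi(\tau,z)\cM(z).
\end{gather}
The entire function $\Delta$ is not constant, since $\Phi(T,\la)-\ee^{-\ii\la T\sigma_3}\to0$ as $\la\to\infty$ by the Riemann--Lebesgue lemma. Exclude the zeros of $(1-\Delta^2)\Delta'$. Near any other real point, $\cM$ has simple eigenvalues $\ee^{\mp\ii Tp}$, where $\cos Tp=\Delta$ and $p'\ne0$.

Choose an analytic eigenvector $u$ for $\ee^{-\ii Tp}$, normalized by $u^\dag(z^*)u(z)=1$. Let $P(0,z)$ have the columns $u(z)$ and $-\ii\sigma_2u^*(z^*)$. The symmetry of $\cM$ gives $\cM=P(0,z)\ee^{-\ii Tp\sigma_3}P^{-1}(0,z)$. Define $P(\tau,z)$ by \eqref{Floq}. Then \eqref{per} gives $P(\tau+T,z)=\ee^{\ii\alpha\sigma_3/2}P(\tau,z)$, so $P$ is bounded.
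\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Cauchy's estimate, $\partial_\la P$ is bounded in $\tau$. Differentiating \eqref{Floq}, we find
\begin{gather}\label{O1}
\int_0^\tau\sigma(s,\la)\,\dd s=\ii\Phi^{-1}\partial_\la\Phi=\tau p'(\la)P(0,\la)\sigma_3P^{-1}(0,\la)+O(1).
\end{gather}
So $q$ is regular, with
\begin{gather}\label{SP}
\kappa=p',\qquad S(\tau,\la)=P(\tau,\la)\sigma_3P^{-1}(\tau,\la).
\end{gather}

(a) We have $\cM-\cM^{-1}=-2\ii\sin(Tp)S_0$ and $\Delta'=-Tp'\sin Tp$. These identities give \eqref{S0per}. Since $S_0$ commutes with $\cM$, \eqref{per} shows that the shift by $T$ conjugates $S$ by $\ee^{\ii\alpha\sigma_3/2}$. By uniqueness of the factor in \eqref{YBA}, the shift acts on $Y$ in the same way. It therefore acts in this way on $Q$ and on $F^c=c\,Y_+SY_+^{-1}$, which proves the periodicity. By \eqref{square}, the monodromy matrix at the point $x$ is
\begin{gather*}
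\ee^{-\ii\alpha\sigma_3/2}\Phi^x(T,z)=W(x,z)\cM(z)W^{-1}(x,z).
\end{gather*}
Its trace does not depend on $x$.

(b) The formula for $S_0$ follows from \eqref{Phifg} and \eqref{SP}. Fix $\tau$ and $x$, and write $\theta=\phi+\tau\mathbf C^f$. Following the construction of the phase in \cite{K18}, with $\chi\gamma$ in place of $\pi xn/2$, put
\begin{gather*}
g(z)=\frac{w(z)}{2\pi\ii}\sum_{j=1}^N\int_{\Sigma_j}\frac{C_j\,\dd\zeta}{w_+(\zeta)(\zeta-z)}+\frac{w(z)}{2\pi}\int_\R\frac{\chi(\la)\gamma(x,\la)}{w(\la)(\la-z)}\,\dd\la .
\end{gather*}
We claim that in $\C_+$
\begin{gather}\label{Yfg}
Y[\ee^{\gamma S}](z)=\ee^{\ii\beta\sigma_3}M(z;\theta+\mathbf C)\,\ee^{-\ii g(z)\sigma_3}M^{-1}(z;\theta)\,\ee^{-\ii\tau f_0\sigma_3}.
\end{gather}

Suppose first that $\chi\gamma$ is smooth and has compact support that avoids the points $\Re E_j$. By \eqref{Cj} and \eqref{g0}, $g$ is bounded and $g(\infty)=g_0$. Moreover $g^*(z^*)=g(z)$, and with $C_0=0$ we have
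\begin{gather*}
g_++g_-=C_j\ \text{ on }\Sigma_j,\qquad g_+-g_-=\ii\chi\gamma\ \text{ on }\R .
\end{gather*}
By the first relation and \eqref{Mjump}, the right-hand side $\hat Y$ of \eqref{Yfg} has no jump on $\Sigma_j$. Its singularities at the points $E_j$ have order at most $1/2$ and are removable. Thus $\hat Y$ is bounded and analytic in $\C_+$, has determinant one, and tends to $I$. Since $M$ is unitary on $\R$, the second relation gives
\begin{gather*}
\hat Y_+^\dag\hat Y_+=\ee^{\ii\tau f_0\sigma_3}M(\la;\theta)\,\ee^{\chi\gamma\sigma_3}M^{-1}(\la;\theta)\,\ee^{-\ii\tau f_0\sigma_3}=\ee^{\gamma S}.
\end{gather*}
This proves \eqref{Yfg} in the smooth case. Expansion at infinity yields
\begin{gather}\label{Qfg}
Q[\ee^{\gamma S}]_{12}=\ee^{2\ii\beta}\mathsf E(\theta+\mathbf C)-\ee^{2\ii\tau f_0}\mathsf E(\theta).
\end{gather}

By Lemmas~\ref{L1} and~\ref{L3}, both sides of \eqref{Yfg}, at a fixed $z$ off the cuts, and both sides of \eqref{Qfg} depend continuously on $\gamma\in L^1(\R)$. By density the two identities hold for all real $\gamma\in L^1(\R)$. Substituting them into \eqref{BAsol} gives \eqref{fgsol}.
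\end{proof}

\section{Perturbations of the input}\label{sec8}

We turn to Theorem~\ref{T4}. A tilde marks the objects attached to $\tilde q$, and $\eta=|\tilde q-q|$. The subharmonicity argument below is modeled on the treatment of square integrable perturbations of Schr\"odinger operators by Deift and Killip \cite{DK} and by Killip \cite{Kil}.

\begin{lem}\label{L7}
As $\tau\to+\infty$, the matrix $\Xi(\tau,\la)=\tilde\Phi^{-1}(\tau,\la)S(\tau,\la)\tilde\Phi(\tau,\la)$ converges in the measure $n\,\dd\la$.
\end{lem}

\begin{proof}
Take a disc from Lemma~\ref{L6}, and a concentric closed upper half-disc $\mathcal H$ of smaller radius, at most $1$. It suffices to prove convergence in measure on its diameter $\mathcal I$, with $S$ given by \eqref{SP}. If the radius is small, then $\Im p(z)\ge k_0y$ on $\mathcal H$, where $y=\Im z$ and $k_0>0$.

Choose $\tau_1$ so large that the norm $\epsilon$ of $\eta$ in $L^1(\tau_1,\infty)+L^2(\tau_1,\infty)$ is at most $1$. The constants $K_i$ below depend only on $q$ and $\mathcal H$. For $\tau\ge\tau_1$ put
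\begin{gather*}
B(\tau,z)=P^{-1}(\tau,z)\tilde\Phi(\tau,z)\tilde\Phi^{-1}(\tau_1,z)P(\tau_1,z).
\end{gather*}
Then $\partial_\tau B=(-\ii p\sigma_3+A)B$ with $A=-P^{-1}(\tilde H-H)P$, where $H$ and $\tilde H$ are taken at $x=0$. The matrix $A$ is traceless, analytic in $z$, and anti-Hermitian for real $z$. Hence on $\mathcal H$
\begin{gather*}
\|A\|\le K_1\eta,\qquad|\Re A_{11}|\le K_1y\eta .
\end{gather*}
Let $(a,b)^T$ be the first column of $B$ multiplied by $\exp\int_{\tau_1}^\tau(\ii p-A_{11})\dd s$. It is analytic in $z$ and satisfies
\begin{gather*}
\partial_\tau a=A_{12}b,\qquad \partial_\tau b=2(\ii p-A_{11})b+A_{21}a,\qquad a(\tau_1)=1,\quad b(\tau_1)=0 .
\end{gather*}
On $\mathcal I$ the matrix $B$ is unitary and the exponential has modulus one. So there
\begin{gather}\label{ab}
|a|^2+|b|^2=1,\qquad\|\Xi(\tau)-\Xi(\tau_1)\|=\|B^{-1}\sigma_3B-\sigma_3\|=2|b| .
\end{gather}

For $\tau_1\le s\le s'$ we have $\int_s^{s'}\eta\le1+\sqrt{s'-s}$. Therefore
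\begin{gather*}
\Re\int_s^{s'}2(\ii p-A_{11})\le K_2-k_0y(s'-s).
\end{gather*}
Solving the equation for $b$ and substituting into the equation for $a$, we get
\begin{gather*}
|a(\tau)-1|\le K_3\int_{\tau_1}^\tau\!\int_{\tau_1}^{s'}\eta(s')\,\ee^{-k_0y(s'-s)}\eta(s)\,|a(s)|\,\dd s\,\dd s' .
\end{gather*}
By Young's inequality, the double integral without the factor $|a(s)|$ is at most a constant times $\epsilon^2/y$ for $0<y\le1$. Gronwall's lemma, applied to $\max_{s\le\tau}|a(s)|$, gives
\begin{gather}\label{aest}
|a(\tau,z)-1|\le\exp(K_4\epsilon^2/y)-1 .
\end{gather}

Fix an interior point $z_0$ of $\mathcal H$, and let $\nu$ be the harmonic measure of $\mathcal H$ at $z_0$. On the arc, its density is the difference of the Poisson kernels of the full disc at $z_0$ and at $z_0^*$. This difference is $O(y)$, so $1/y$ is $\nu$-integrable over the arc. By \eqref{ab} and \eqref{aest}, the subharmonic function $\log|a|$ is at most $-|b|^2/2$ on $\mathcal I$ and at most $K_4\epsilon^2/y$ on the arc. For small $\epsilon$ it is at least $-K_5\epsilon^2$ at $z_0$. The sub-mean inequality now gives
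\begin{gather*}
\int_{\mathcal I}|b(\tau,\la)|^2\,\dd\nu(\la)\le K_6\epsilon^2\qquad\text{for all }\tau\ge\tau_1 .
\end{gather*}
As $\tau_1\to\infty$ we have $\epsilon\to0$. By \eqref{ab}, $\Xi(\tau)$ satisfies the Cauchy criterion in $L^2(\mathcal I,\nu)$. On $\mathcal I$ the measure $\nu$ is equivalent to Lebesgue measure, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $\Xi_\infty$ be the limit in Lemma~\ref{L7}. Its eigenvalues are $\pm1$. For real $\la$ put $\Gamma=\Phi^{-1}\tilde\Phi$. This matrix is unitary, and
\begin{gather*}
\|\partial_\tau\Gamma\|=\eta/2,\qquad\tilde\sigma=\Gamma^{-1}\sigma\Gamma,\qquad\Xi=\Gamma^{-1}S_0\Gamma .
\end{gather*}
By \eqref{O1}, $\sigma-\kappa S_0$ has a bounded primitive in $\tau$ for almost every $\la$. Integration by parts gives
\begin{gather*}
\tilde D_\tau=\frac\kappa\tau\int_0^\tau\Xi(s)\,\dd s+O\Big(\frac1\tau+\frac1\tau\int_0^\tau\eta\,\dd s\Big).
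\end{gather*}
The error tends to zero for almost every $\la$. So $\tilde D_\tau\to\kappa\,\Xi_\infty$ in measure. Thus $\tilde q$ is regular, $\tilde S_0=\Xi_\infty$, and
\begin{gather*}
\|\tilde S(\tau)-S(\tau)\|=\|\Xi_\infty-\Xi(\tau)\|\to0\quad\text{in measure.}
\end{gather*}

For any profile, $\delta(\ee^{\gamma\tilde S},\ee^{\gamma S})$ therefore tends to zero in measure, and it is bounded by $2|\gamma|\le\pi xn$. Hence $d(\ee^{\gamma\tilde S},\ee^{\gamma S})\to0$ for each $x$. By Lemmas~\ref{L1}, \ref{L3} and~\ref{L5}, the BA solutions with the same profile and with the inputs $\tilde q$ and $q$ are asymptotic. It remains to apply Theorem~\ref{T2} to $\tilde q$.
\end{proof}

\section{Solutions with an almost periodic field}\label{sec9}

\begin{proof}[Proof of Theorem~\ref{T5}]
For a BA solution, $\cE^c-q$ is continuous, and Theorem~\ref{T3} shows that it is almost periodic.

Conversely, let $\cE(\cdot,x)-q$ be almost periodic for every $x$. Let $(\cE^c,F^c)$ be the BA solution given by Theorem~\ref{T2}, and let $Y^c$ be its matrix \eqref{Ydef}. The difference $\cE-\cE^c$ is almost periodic in $\tau$ and tends to zero as $\tau\to+\infty$. It therefore vanishes identically. It remains to show that $F=F^c$.

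The two solutions have the same matrix $\Phi^x$. Fix $x$ and $z\in\C_+$, and put $Z(\tau)=Y(Y^c)^{-1}$. By \eqref{square},
\begin{gather*}
Z(\tau)=\Phi^x(\tau,z)Z(0)\,\Phi^x(\tau,z)^{-1}.
\end{gather*}
By \eqref{Ybound}, $Z$ is bounded on $\R$, and by Proposition~\ref{P} it tends to $I$ as $\tau\to+\infty$. Its trace is constant, so $\tr Z=2$. Since $\det Z=1$, the matrix $Z(0)-I$ is nilpotent. It can thus be written as $u_0u_0^T\sigma_2$ with $u_0\in\C^2$. Using $(\Phi^x)^{-1}=\sigma_2(\Phi^x)^T\sigma_2$, we obtain
\begin{gather*}
Z(\tau)-I=uu^T\sigma_2,\qquad u=\Phi^xu_0 .
\end{gather*}
So $u$ is a solution of $u_\tau=Uu$ that is bounded on $\R$.

Integrate the equation for the first component of $u$ from $+\infty$, and the equation for the second from $-\infty$. With $y=\Im z$ this gives
\begin{gather*}
\max_j\|u_j\|_\infty\le\frac12\,\max_j\|u_j\|_\infty\ \sup_\tau\int_\R\ee^{-y|\tau-s|}|\cE(s,x)|\,\dd s .
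\end{gather*}
We have $|\cE|\le|q|+x$, and $|q|$ is either bounded or periodic and locally integrable. The supremum therefore tends to zero as $y\to\infty$. Hence $u=0$ and $Y=Y^c$ for large $y$. By analyticity, $Y=Y^c$ in all of $\C_+$.

By \eqref{Ydef}, $G=G^c$ for almost every $x$ and all $z\in\C_+$. Taking anti-Hermitian parts gives $\Po[nF]=\Po[nF^c]$, and so $nF=nF^c$ almost everywhere.
\end{proof}

\section{Final remarks}\label{sec10}

The limit is fully explicit for the attenuator, $F_0=-\sigma_3$, and for the amplifier, $F_0=\sigma_3$. Put $a=\frac\pi2xn(\la)$ and $s(\la)=(S_0(\la))_{11}$. For $F_0=\mp\sigma_3$ the matrix $W$ is diagonal and $W_+^\dag W_+=\ee^{\mp a\sigma_3}$. Formula \eqref{gammalim} gives
\begin{gather}\label{example}
\gamma=-\log(\cosh a\pm s\sinh a),\qquad c=-\tanh\big(a\pm\operatorname{artanh}s\big),
\end{gather}
where the second formula holds for $|s|<1$. For a finite-gap input,
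\begin{gather*}
1-s^2=4|M_{11}(\la;\phi)M_{12}(\la;\phi)|^2 .
\end{gather*}
Neither entry vanishes identically, because $M_{11}(\infty)=1$ and the jump \eqref{Mjump} exchanges the columns. Hence $|s|<1$ almost everywhere.

It follows that $|c|<1$ at every finite $x$, although each atom remains in a pure state. So the weak convergence in \eqref{as2} cannot be replaced by strong convergence, and the limit $(\cE^c,F^c)$ is none of the pure-state solutions of \cite{K18}. As $x\to\infty$, \eqref{example} gives $c\to-1$ on $\{n>0\}$ for both media. The phase velocities $\mathbf C'(x)$ and $g_0'(x)$ then tend to those of the pure-state solution with $c=-1$. Its state differs in form from that of \cite{K18} by the factor $-\sgn f'(\la)$.

Several questions remain open. Our limits are taken on bounded intervals of $x$ and come without a rate, so they do not describe the regions where $x$ is comparable to $t$. The broadening is assumed to have a density, and the sharp line is not covered. Finally, we have not determined the long-time behavior for inputs that are not regular, nor which quasi-periodic inputs of infinite genus are regular.

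\end{document}
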